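\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{cor}[pro]{Corollary}
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[pro]{Remark}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{exa}[pro]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cc}{\mathscr{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\mba}{\overline{M}}
\newcommand{\bou}{\mathbf{B}}
\newcommand{\un}{\mathbf{1}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\jac}{jac}
\DeclareMathOperator{\dv}{div}

\title[A Wiener criterion for the Neumann problem]{A Wiener criterion for the Neumann problem on subanalytic manifolds}
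\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We characterize the frontier points of a bounded subanalytic manifold of dimension at least $3$ at which all the weak solutions of the Neumann problem are continuous. The condition is the divergence of integrals of Wiener type, and nothing is assumed about the singularity. The same integrals count the independent limits of the solutions at the point, as well as the minimal positive harmonic functions with a pole there. We deduce that bounded harmonic functions on an irreducible complex analytic germ are continuous at the singular point, with a negative power of the logarithm as modulus. They are all H\"older continuous at this point if and only if its maximal ideal has only one Rees valuation.
\end{abstract}
\maketitle

\section{Introduction}
Elliptic boundary value problems can now be posed on any bounded subanalytic submanifold $M$ of $\R^n$. A Poincar\'e inequality, trace operators and a Sobolev embedding were obtained in \cite{poinc,trace,lprime}. G.~Valette \cite{neumann} then proved that the smooth functions satisfying Neumann's condition are dense in $W^{1,2}(M)$ when $M$ is connected at almost every boundary point, so that they suffice as test functions. The Neumann problem thus has weak solutions, which are bounded if the data are. These results do not tell whether the solutions are continuous at the singular points.

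For the Dirichlet problem, continuity is decided by Wiener's criterion \cite{wiener}, and the regular points of a subanalytic domain form a subanalytic set \cite{kaiser}. For the Neumann problem, the methods of De~Giorgi and Moser need a Poincar\'e inequality which is uniform in the scale, and subanalytic sets do not always have one. The closest results known to us are due to F.~Mosca and concern isolated singularities. He proves continuity under a Harnack hypothesis \cite{mosca1}, and shows that it can fail on a germ whose link is a sphere \cite{mosca2}. The latter article points out that a general criterion is missing, and leaves the question open already for the complex surface singularities $A_k$.

We give such a criterion. Fix $x_0\in\mba$. For $E\subset M$ measurable, let $|E|$ be its volume and $E_r:=E\cap\bou(x_0,r)$. The cost of separating $E$ from its complement at scale $r$ is measured by
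\begin{equation}\label{eq_cap}
\capa_r(E):=\inf_{h\in W^{1,2}(M_r)}\int_{M_r}|h-\un_E|^2+r^2|\nabla h|^2 .
\end{equation}
Our main result, Theorem \ref{thm_main}, has the following consequence.

\begin{cor}\label{cor_wiener}
Let $\dim M\ge 3$. All the local weak solutions of $-\Delta u=f$, with $f$ bounded and with the homogeneous Neumann condition, have a limit at $x_0$ if and only if
$$\int_0^1\frac{\capa_r(E)}{\min(|E_r|,|M_r\setminus E|)}\,\frac{dr}{r}=\infty$$
for every measurable $E\subset M$ for which the denominator never vanishes.
\end{cor}

Theorem \ref{thm_main} also describes the points where this test fails. There, the solutions have finitely many independent limits, whose number is computed from (\ref{eq_cap}) and equals the number of minimal positive harmonic functions with pole at $x_0$. This proves a precise form of the description of the Martin points conjectured in \cite[Section 1.1]{mosca2}. It also follows that the points of continuity form a subanalytic set (Corollary \ref{cor_sub}). Theorem \ref{thm_mod} provides a modulus of continuity.

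Complex varieties turn out to lie at the borderline of the criterion, on the side of divergence. Their heat kernel is known to be bounded \cite{litian}. Theorem \ref{thm_complex} yields:

\begin{cor}\label{cor_complex}
Let $X$ be a locally irreducible (for instance, normal) complex projective variety of pure dimension at least $2$, with the Fubini--Study metric. The eigenfunctions of the Laplacian and the heat kernel of $X_{reg}$ extend continuously to the singular points. For each $x_0\in X$ there is $c>0$ such that every eigenfunction, and every bounded harmonic function on $X_{reg}$ near $x_0$, satisfies
$$u(x)-u(x_0)=O\big(|\log d(x,x_0)|^{-c}\big).$$
\end{cor}

Up to the value of $c$, this modulus is optimal for harmonic functions exactly when the exceptional divisor of the normalized blow-up of $x_0$ is reducible, as it is for $A_k$, $k\ge2$. We also confirm the order of growth of the Green function predicted in \cite{mosca2}.

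The difficulty is that $M_r$ consists of parts whose volumes have different orders of magnitude, joined by necks which close up as $r$ tends to $0$. We show that only finitely many orders of magnitude matter. For each of them we prove an almost monotonicity formula, modelled on that of minimal submanifolds (Proposition \ref{pro_mono}), and a variant of De~Giorgi's iteration takes us from one order to the next (Lemma \ref{lem_dg}). No Harnack inequality is used. The resulting picture resembles the decomposition-separation theorem for nonhomogeneous Markov chains \cite{sonin}, the scale playing the role of time.

\section{Notations and conventions}\label{sect_not}
In the whole article, $M$ is a bounded subanalytic $\cc^\infty$ submanifold of $\R^n$ of dimension $m\ge3$. We take $x_0=0$ and assume $0\in\delta M:=\mba\setminus M$ (removing a point from $M$ does not change $W^{1,2}(M)$).
\begin{itemize}
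\item The radii $r,\rho,R$ are always small, and $L=L(r):=\log(1/r)$. We set $r_j:=2^{-j}$.
\item $u_E$ is the mean of $u$ on $E$, and $\osc_Eu:=\sup_Eu-\inf_Eu$.
\item $f\lesssim g$ means $f\le Cg$ with $C$ independent of the radii, and $f\sim g$ means $f\lesssim g\lesssim f$. In section \ref{sect_local}, the constants and the required smallness of the radii do not depend on the functions under consideration either.
\item A nonnegative function of $r$ is {\bf summable} if it is integrable near $0$ for $dr/r$. If $f$ is nondecreasing and $V=r^\sigma L^i$, then $f/V$ is summable if and only if $\sum f(r_j)/V(r_j)<\infty$, in which case $f=o(V)$.
\item $W_r$ is the space of elements of $W^{1,2}(M)$ that vanish outside $M_r$.
\end{itemize}

\subsection{Harmonic functions.}\label{sect_harm} We fix a measurable field $A$ of symmetric endomorphisms of $TM$ satisfying near the origin
\begin{equation}\label{eq_A}
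|A(x)-\mathrm{Id}|\lesssim 1/L(|x|),
\end{equation}
and set $\E(u,v):=\int A\nabla u\cdot\nabla v$. Up to a linear change of coordinates, this covers the Laplacian of the metric induced by any smooth Riemannian metric of $\R^n$. We say that $u\in W^{1,2}(M_R)$ is {\bf harmonic} (resp. {\bf subharmonic}) if $\E(u,h)=0$ (resp. $\le0$) for all nonnegative $h\in W_r$, $r<R$. As $h$ is free on $\delta M$, this includes the Neumann condition. Weak solutions with right-hand side $f$ are defined by $\E(u,h)=\int fh$. If $w\ge0$ is bounded and subharmonic and $\zeta\in W_r$ is bounded, we have Caccioppoli's inequality $\int|\nabla(\zeta w)|^2\lesssim\int w^2|\nabla\zeta|^2$.

By \cite[Theorem 5.1]{lprime}, $W^{1,2}(M)$ embeds in $L^q(M)$ for some $q>2$. Hence there is $\delta_0>0$ such that
\begin{equation}\label{eq_sob}
\int_Mh^2\lesssim|\{h\ne0\}|^{\delta_0}\,\|h\|_{W^{1,2}(M)}^2 .
\end{equation}
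In particular $\E$ is coercive on $W_R$. We can thus prescribe the values of a harmonic function on the sphere of radius $R$, and the maximum principle holds. For $f\in L^2(M)$, let $G_Rf\in W_R$ be defined by $\E(G_Rf,h)=\int fh$ for all $h\in W_R$. The usual iterations of Moser and Stampacchia only need the above embedding. They show that harmonic functions are bounded on smaller balls (or annuli), and that $\sup|G_Rf|\lesssim R^\delta\sup|f|$ for some $\delta>0$. Therefore, for every weak solution $u$ with bounded right-hand side,
\begin{equation}\label{eq_inhom}
u=(\mbox{a harmonic function})+O(R^\delta)\quad\mbox{on }M_R .
\end{equation}

\subsection{Subanalytic sets.} We refer to \cite{bm} for the basic facts, such as \L ojasiewicz's inequality, and recall that $|M\cap\bou(x,r)|\lesssim r^m$ uniformly in $x$. We will work in the following charts.

\begin{pro}\label{pro_charts}
There are finitely many mappings $\Phi$, each analytic near a cube $[0,e^{-b}]^m$, $b\ge0$, and sending the open cube diffeomorphically onto an open subset of $M$, such that
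$$\Phi(y)=y^\beta\omega(y),\qquad \jac\Phi(y)=\frac{y^\alpha}{y_1\cdots y_m}\,\iota(y),$$
where $\beta\in\N^m\setminus\{0\}$, $\alpha_i\ge1$, and $\omega,\iota$ are analytic with $|\omega|\equiv1$ and $\iota>0$. Each chart carries a Lipschitz subanalytic function $\theta(y)\ge0$, and these functions, transported to $M$ and extended by $0$, add up to $1$ almost everywhere near the origin.
\end{pro}
\begin{proof}
We use \cite[Theorem 1.1]{bp}: if $X$ is compact subanalytic of dimension $m$, there are a compact analytic $m$-manifold $Y$, an analytic mapping $\Phi:Y\to X$, and an open subanalytic subset $U$ of $X$ which is an analytic manifold, such that $\dim X\setminus U<m$, $B:=\Phi^{-1}(X\setminus U)$ is a simple normal crossings hypersurface, and $\Phi$ is a trivial finite covering over each component of $U$.

Take $X:=(\mba\times\{0\})\cup(\delta M\times[0,1])$, which is not an analytic manifold at any point of $\delta M\times\{0\}$. A component of $U$ that meets $M\times\{0\}$ is then contained in it. Choosing one sheet over each of these, we get a union $Y_0$ of components of $Y\setminus B$ which is mapped diffeomorphically onto a subset of $M$ of full measure. We discard the components of $Y$ that miss $Y_0$, and principalize \cite[Theorem 1.10]{bminv} the product of the ideal of $B$, the ideal of the components of $\Phi$, and the ideal of the maximal minors of $D\Phi$. As the Jacobian of the blowings-up is itself a monomial times a unit, all three ideals become locally generated by monomials.

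The condition $|\omega|\equiv1$ is obtained by multiplying a coordinate $y_i$ with $\beta_i>0$ by $|\omega|^{1/\beta_i}$. It remains to cover $\Phi^{-1}(0)$ by finitely many coordinate cubes, to take a subordinate Lipschitz subanalytic partition of unity, and to keep the orthants lying over $Y_0$.
\end{proof}

\section{Local estimates}\label{sect_local}
\subsection{Pieces and levels.} In a chart, set $\xi_i:=-\log y_i\in(b,\infty)$. Then $|x|=e^{-\beta\cdot\xi}$, the volume is comparable to $\mu:=e^{-\alpha\cdot\xi}d\xi$, and the derivative of $\Phi$ along a vector $Y$ of the $\xi$-space satisfies
\begin{equation}\label{eq_speed}
|Y\Phi|\lesssim|x|\Big(|\beta\cdot Y|+\sum_ie^{-\xi_i}|Y_i|\Big).
\end{equation}
Given $s>0$ small, cut $(b,\infty)$ into consecutive intervals of length $s$ until $\log(1/s)$ is passed, and a remaining half-line. This cuts the chart into $O(s^{-2m})$ boxes. For such a box, let $\xi^0$ be its lowest corner, $z:=\xi-\xi^0$, and $J$ the set of indices for which $z_j$ is unbounded. If $\beta_j>0$ for some $j\in J$, the image $P$ of the box is called a {\bf piece}. The other boxes do not meet $M_r$ if $r^c\le s$, with $c>0$ small. For a piece we set
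$$\sigma:=\min_{j\in J}\frac{\alpha_j}{\beta_j},\qquad I:=\{j\in J:\alpha_j=\sigma\beta_j\},\qquad V_P(r):=r^\sigma L^{\#I-1}.$$
The functions $V_P$ form a finite list, which does not depend on $s$. We denote it $V_1,\dots,V_l$, with $V_{k+1}=o(V_k)$, and set $V_{l+1}:=0$. The piece $P$ has {\bf level} $k$ if $V_P=V_k$.

\begin{lem}\label{lem_pieces}
There are $c,C>0$ such that for $r^c\le s\le c$, every piece $P$ and every $h\in W^{1,2}(P_r)$ satisfy:
\begin{enumerate}[(i)]
\item $s^CV_P(r)\le|P_r|\le s^{-C}V_P(r)$, and $(z_j^2)_{P_r}\le C$ for $j\in J\setminus I$.
\item $\int_{P_r}|h-h_{P_r}|^2\le Cr^2\int_{P_r}|\nabla h|^2$.
\item If $|\{h\ne0\}|\le s^CV_P(r)$, then $\int_{P_r}h^2\le Cs^2r^2\int_{P_r}|\nabla h|^2$.
\end{enumerate}
\end{lem}
\begin{proof}
The constants in this proof are independent of $s$. Let $Q$ be either $P_r$, in which case we put $s_Q:=1$, or the shell $P_r\setminus P_{e^{-s}r}$, in which case $s_Q:=s$. Set $t:=\beta\cdot\xi-L$. If $c$ is small, $L':=L-\beta\cdot\xi^0$ lies in $[L/2,L]$. Integrating over a simplex in the variables $z_i$, $i\in I$, we find that the image of $\mu_{|Q}$ under $(t,(z_j)_{j\notin I})$ has, up to a fixed factor, the density
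$$r^\sigma e^{(\sigma\beta-\alpha)\cdot\xi^0}\exp\Big(-\sigma t-\sum_{j\notin I}(\alpha_j-\sigma\beta_j)z_j\Big)\Big(L'+t-\sum_{j\notin I}\beta_jz_j\Big)_+^{\#I-1}.$$
Here $z_j\in(0,s)$ for $j\notin J$, while $\alpha_j-\sigma\beta_j>0$ for $j\in J\setminus I$. The last factor is at most $(L+Lt)^{\#I-1}$, and it is $\sim L^{\#I-1}$ when all the variables are at most $1$. Hence (i) holds, for the shell as well. Moreover, if we fix $i_0\in I$, the affine coordinates
\begin{equation}\label{eq_coord}
t/s_Q,\qquad z_j/s\ \ (j\notin J),\qquad z_j\ \ (j\in J\setminus I),\qquad z_j/L\ \ (j\in I\setminus\{i_0\})
\end{equation}
have bounded mean squares on $Q$. We claim that
\begin{equation}\label{eq_poincQ}
\int_Q|h-h_Q|^2\lesssim s_Q^2r^2\int_Q|\nabla h|^2 .
\end{equation}

We first prove it on $Q':=Q\cap\{z_i>c_1L\mbox{ for all }i\in I\}$, with $c_1>0$ small. This only replaces $L'$ with a number not less than $L/4$, so the coordinates (\ref{eq_coord}) still have bounded mean squares. The measure $\mu_{|Q'}$ is log-concave, and a log-concave probability measure satisfies the Poincar\'e inequality with a constant bounded by a universal multiple of its second moment \cite{kls,bobkov}. The coordinate vectors of (\ref{eq_coord}) are $s_Qe_{i_0}/\beta_{i_0}$ and the vectors $e_j-\beta_je_{i_0}/\beta_{i_0}$, multiplied by $s$, $1$, or $L$ respectively. On $Q'$ we have $e^{-\xi_j}\le s$ for $j\in J$ and $e^{-\xi_j}\le se^{-c_1L}$ for $j\in I$. By (\ref{eq_speed}), the images of all these vectors are $O(s_Qr)$, which gives (\ref{eq_poincQ}) on $Q'$.

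To pass to $Q$, let $T:=\sum_{j\in J}\beta_jz_j$, which is at least $L/8$ on $Q$, and let for $i\in I$
$$Y:=z_i\Big(e_i-\frac{\beta_i}{T}\sum_{j\in J}z_je_j\Big).$$
We have $\beta\cdot Y=0$, the field $Y$ is tangent to all the faces of $Q$, and $|Y_j|\le z_j$, so that $|Y\Phi|\lesssim sr$. Its divergence with respect to $\mu$ is
$$1-\#J\,\frac{\beta_iz_i}{T}+z_i\Big(\frac{\beta_i}{T}\sum_{j\in J}\alpha_jz_j-\alpha_i\Big)\ \ge\ 1-m\frac{\beta_iz_i}{T},$$
since $\alpha_j\ge\sigma\beta_j$ on $J$, with equality for $j=i$. This is at least $\frac12$ where $z_i\le c_1L$, and at least $-m$ everywhere. For $v$ bounded, the identity $\int v^2\dv Y\,d\mu=-2\int v\,Yv\,d\mu$ thus gives
$$\int_Qv^2\lesssim\int_{Q\cap\{z_i>c_1L\}}v^2+s^2r^2\int_Q|\nabla v|^2,$$
and this extends to all $v$ by truncation. The set $Q\cap\{z_i>c_1L\}$ has the same form as $Q$, with a shifted corner, so we can repeat the argument for the other elements of $I$. Taking $v=h-h_{Q'}$, we obtain (\ref{eq_poincQ}), and in particular (ii).

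Finally, $P_r$ is the union of successive shells, of radii $e^{-js}r\ge sr$, and of a set $P_{r'}$ with $r'\sim sr$. Each of these sets has Poincar\'e constant $O(s^2r^2)$ and, if $C$ is increased, volume at least $2s^CV_P(r)$. In (iii), $h$ therefore vanishes on half of each of them, and the result follows.
\end{proof}

By (i), $|M_r|\sim V_1(r)$, and all the exponents $\sigma$ are at least $m$.

\subsection{From one level to the next.} A set whose volume is far from all the $V_k$ has a large first eigenvalue. This makes it possible to run De~Giorgi's iteration between two consecutive levels.

\begin{lem}\label{lem_dg}
For every $\eta>0$ there is $\ep>0$ such that if $w:M_r\to[0,1]$ is subharmonic and $|\{w>0\}|\le\ep V_k(r)$, then $|\{w>\eta\}_{r/2}|\le V_{k+1}(r)/\ep$.
\end{lem}
\begin{proof}
For $a>0$, let $\vartheta(a):=a/V_k(r)+V_{k+1}(r)/a$. We first show that there is $\delta>0$ such that, when $\vartheta=\vartheta(a)$ is small, every $h\in W_r$ with $|h|\le1$ and $|\{h\ne0\}|\le a$ satisfies
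\begin{equation}\label{eq_gap}
\int h^2\lesssim\vartheta^{2\delta}\Big(a+r^2\int|\nabla h|^2\Big).
\end{equation}
Note that $a\le\vartheta$. If $a\le r^{4/\delta_0}$, then (\ref{eq_gap}) follows from (\ref{eq_sob}). Otherwise, for $\delta$ small, Lemma \ref{lem_pieces} applies with $s:=\vartheta^\delta$. On the pieces of level at most $k$ we use (iii), since $a\le\vartheta V_k\le s^CV_k$. The other pieces have total volume $\lesssim s^{-2m-C}\vartheta a\le s^2a$. This proves (\ref{eq_gap}).

Let now $a_i:=2^{-i}\ep V_k(r)$ and $d_i:=\vartheta(a_i)^{\delta/4}$, for those $i\ge0$ for which $a_i\ge V_{k+1}(r)/\ep$. Summing two geometric series, we see that $\sum d_i\lesssim\ep^{\delta/4}$, so that $\sum d_i<\min(\eta,\frac12)$ if $\ep$ is small. Set $\eta_i:=\sum_{j<i}d_j$ and $S_i:=\{w>\eta_i\}_{(1-\eta_i)r}$. Assume $|S_i|\le a_i$, which is true for $i=0$. Apply (\ref{eq_gap}) and Caccioppoli's inequality to $h=\zeta\cdot(w-\eta_i)_+$, where $\zeta$ is a cut-off function between the radii $(1-\eta_{i+1})r$ and $(1-\eta_i)r$. We get $d_i^2|S_{i+1}|\lesssim d_i^8\,d_i^{-2}a_i$, and hence $|S_{i+1}|\le a_i/2$ if $\ep$ is small. The induction goes on until $a_i<V_{k+1}(r)/\ep$, or forever if $k=l$.
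\end{proof}

\subsection{Almost monotonicity.} From now on $s$ is fixed (its value is chosen in the proof of Proposition \ref{pro_mono}), so that we have a fixed finite family of pieces. Given a level $k$, we write $V:=V_k$ and
$$H(v,r):=\frac1{V(r)}\int_{M_r}v^2,\qquad D(v,r):=\frac{r^2}{V(r)}\int_{M_r}|\nabla v|^2,\qquad N:=H+D,$$
$$\gamma(\chi,r):=D(\chi,r)+\frac{|\{0<\chi<1\}_r|}{V(r)}.$$
Let $\Theta$ be the sum of the functions $\theta\un_P$ over the pieces of level at least $k$. Then $\int_{M_r}\Theta\lesssim V$, and $\Theta=1$ near the origin if $k=1$.

\begin{lem}\label{lem_mean}
There is a summable function $\tau\ge L^{-2}$ such that for all $h\in W^{1,2}(M_R)$ with $|h|\le1$ and almost all $r<R$,
$$\Big|\,r\frac{d}{dr}\Big(\frac1V\int_{M_r}\Theta h\Big)-\frac1V\int_{M_r}\Theta\,x\cdot\nabla h\,\Big|\lesssim\tau(r)+\frac{D(h,r)^{1/2}}{L}.$$
\end{lem}
\begin{proof}
We treat one piece $P$ of level at least $k$. Let $Z:=-T^{-1}\sum_{j\in J}z_je_j$, with $T$ as above. This field is tangent to the faces of the box and $\beta\cdot Z=-1$, so its flow at time $t$ maps $P_r$ onto $P_{e^tr}$. Consequently,
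\begin{equation}\label{eq_flow}
r\frac d{dr}\Big(\frac1V\int_{P_r}\theta h\Big)=\frac1V\int_{P_r}\theta\,Zh+\frac1V\int_{P_r}h\,g_r,\qquad g_r:=\dv(\theta Z)-\frac{rV'}{V}\theta,
\end{equation}
the divergence being that of $M$. On $P_r$ we have $Zy_j=O(1/L)$ for all $j$, because $y_jz_j$ is bounded. Since $\omega,\iota,\theta$ are Lipschitz functions of $y$, this gives
$$Z\Phi=x+O(r/L),\qquad \dv(\theta Z)=\sigma\theta+O\Big(\frac1L\Big(1+\sum_{j\in J\setminus I}z_j\Big)\Big).$$
The first relation allows us to replace $Zh$ with $x\cdot\nabla h$. If $V_P$ and $V$ have the same exponent $\sigma$, the second one and Lemma \ref{lem_pieces} (i) give $\|g_r\|_{L^2(P_r)}\lesssim V^{1/2}/L$. Otherwise this also holds, as $V_P/V$ then decays like a power of $r$. By Lemma \ref{lem_pieces} (ii), we can thus replace $h$ with the constant $h_{P_r}$ in the last integral of (\ref{eq_flow}), making an error $O(D^{1/2}/L)$.

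It remains to see that $V^{-1}|\int_{P_r}g_r|$ is summable. By (\ref{eq_flow}) for $h=1$, it equals $r|\phi'(r)|$, where $\phi:=V^{-1}\int_{P_r}\theta$ is bounded. Parametric integrals of globally subanalytic functions are sums of products of such functions and of their logarithms \cite[Theorem 1.3]{cm}. Hence $\phi$ is definable in the o-minimal structure $\R_{an,\exp}$ \cite{dm}, and so it is monotonic near $0$.
\end{proof}

We will apply this lemma to functions $v$ satisfying
\begin{equation}\label{eq_star}
k=1,\qquad\mbox{or}\qquad|\{v\ne0\}_r|\le s^CV_{k-1}(r)\ \mbox{ for all }r\le R.
\end{equation}
This is the case for $R$ small if $|\{v\ne0\}_r|\lesssim V_k(r)$. By Lemma \ref{lem_pieces} (iii), we then have, with $C_1$ independent of $s$,
\begin{equation}\label{eq_heavy}
\frac1V\int_{M_r}(1-\Theta)\big(v^2+r|v||\nabla v|\big)\le C_1s\,D(v,r).
\end{equation}

\begin{pro}\label{pro_mono}
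Let $w$ be subharmonic on $M_R$ and $\chi\in W^{1,2}(M_R)$, both with values in $[0,1]$. If $v:=\chi w$ satisfies (\ref{eq_star}), then for $\rho\le R$
$$N(v,\rho)+\int_\rho^RD(v,r)\frac{dr}r\lesssim N(v,R)+\int_\rho^R\big(\gamma(\chi,r)+\tau(r)\big)\frac{dr}r .$$
\end{pro}
\begin{proof}
Let $\Psi:=\frac12(r^2-|x|^2)_+$. We write $\E(w,\Psi\chi^2w)\le0$ and use the identities
$$A\nabla w\cdot\nabla(\chi^2w)=A\nabla v\cdot\nabla v-w^2A\nabla\chi\cdot\nabla\chi,\qquad\chi^2w\nabla w=v\nabla v-vw\nabla\chi .$$
Since $r|\nabla\chi|\le r^2|\nabla\chi|^2+\un_{\{0<\chi<1\}}$ almost everywhere, we obtain
$$\int\Psi\,A\nabla v\cdot\nabla v\le\int_{M_r}v\,A\nabla v\cdot x+CV\gamma(\chi,r).$$
By (\ref{eq_heavy}), $H(v,r)\lesssim1+D(v,r)$. In view of (\ref{eq_A}), there is thus $c_0>0$, independent of $s$, such that
$$c_0D(v,r/2)\le\frac1V\int_{M_r}x\cdot\nabla(v^2)+\frac CL\big(D(v,r)^{1/2}+D(v,r)\big)+C\gamma(\chi,r).$$
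We choose $s$ so that $2C_1s\le c_0/4$ for all levels. Let $S(r):=V^{-1}\int_{M_r}\Theta v^2$. Lemma \ref{lem_mean} (for $h=v^2$), (\ref{eq_heavy}) and Young's inequality give
$$c_0D(v,r/2)\le rS'(r)+\frac{c_0}2D(v,r)+C\big(\gamma(\chi,r)+\tau(r)\big).$$
Integrating, we get
$$S(\rho)+\frac{c_0}2\int_\rho^RD\,\frac{dr}r\le S(R)+c_0\int_{R/2}^RD\,\frac{dr}r+C\int_\rho^R(\gamma+\tau)\frac{dr}r .$$
To conclude, note that $D(v,r)\lesssim D(v,r')$ for $r\le r'\le2r$, and that $S\le H\lesssim S+D$ by (\ref{eq_heavy}).
\end{proof}

\section{Continuity of the solutions}
\subsection{The criterion.}
\begin{dfn}
A measurable set $E\subset M$ is {\bf detached} if $|E_r|>0$ for all $r>0$ and $\capa_r(E)/|E_r|$ is summable. We denote by $\nu=\nu(M,x_0)$ the largest number of pairwise disjoint detached sets.
\end{dfn}
As $M$ itself is detached, $\nu\ge1$. Let $\K_R$ be the cone of {\bf positive harmonic functions with pole at the origin}. It consists of the functions $g\ge0$ such that $(1-\zeta)g\in W_R$ for every Lipschitz function $\zeta$ equal to $1$ near $0$, and $\E(g,h)=0$ for every $h\in W_R$ vanishing near $0$.

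\begin{thm}\label{thm_main}
The number $\nu$ is finite. If $E^1,\dots,E^\nu$ are disjoint detached sets, then:
\begin{enumerate}[(i)]
\item For every harmonic germ $u$ there are numbers $\ell_i(u)$ such that the mean of $|u-\ell_i(u)|$ on $E^i_r$ tends to $0$ with $r$. These numbers can be prescribed arbitrarily, and
\begin{equation}\label{eq_limsup}
\limsup_{x\to0}u(x)=\max_{1\le i\le\nu}\ell_i(u).
\end{equation}
\item For $R$ small, the cone $\K_R$ is generated by $\nu$ linearly independent functions.
\end{enumerate}
\end{thm}

We first determine the volumes of the detached sets. We then construct harmonic functions from detached sets, and detached sets from harmonic functions. Note that $\capa_r(E)$ is nondecreasing in $r$, and that it suffices to take $0\le h\le1$ in (\ref{eq_cap}), whence
\begin{equation}\label{eq_bool}
\capa_r(M\setminus E)=\capa_r(E),\qquad\capa_r(E\setminus F)\le2\capa_r(E)+2\capa_r(F).
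\end{equation}

\begin{lem}\label{lem_vol}
\begin{enumerate}[(i)]
\item If $\capa_r(E)/V_k$ is summable, then either $|E_r|\gtrsim V_k$ or $|E_r|=o(V_k)$.
\item If $E$ is detached, then $|E_r|\sim V_k$ for some $k$, and $|E\cap P_r|/|P_r|$ tends to $1$ for some piece $P$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{lem_pieces} (ii), every piece satisfies
$$\min(|P_r\cap E|,|P_r\setminus E|)\lesssim\capa_r(E).$$
In (i), the right-hand side is $o(V_k)$. If $P$ has level at most $k$ then, by continuity, the minimum is attained by the same term for all small $r$. Hence either $|E\cap P_r|/|P_r|\to1$ for one of these pieces, or
\begin{equation}\label{eq_small}
|E_r|\le C\capa_r(E)+CV_{k+1}(r).
\end{equation}
This proves (i). For (ii), apply this to the largest $k\le l$ such that $|E_r|\lesssim V_k$. Every small interval $[r,2r]$ contains some $r'$ with $C\capa_{r'}(E)\le\frac12|E_{r'}|$. So (\ref{eq_small}) would give $|E_r|\lesssim V_{k+1}$, which is excluded.
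\end{proof}

\begin{pro}\label{pro_nec}
Let $E^1,\dots,E^p$ be disjoint detached sets. For $R$ small, there are harmonic functions $u_i\ge0$ on $M_R$ such that $\sum u_i\le1$ and $(u_i)_{E^i_r}\ge\frac23$ for all $r\le R$.
\end{pro}
\begin{proof}
Let $E$ be detached, with $|E_r|\sim V=V_k$. We first construct $\chi\in W^{1,2}(M)$, with values in $[0,1]$, such that
\begin{equation}\label{eq_chi}
D(\chi,r)+V^{-1}|\{\chi\ne\un_E\}_r|\quad\mbox{is summable}.
\end{equation}
Let $h_j$ realize $\capa_{r_j}(E)$. Take a radial partition of unity $(\zeta_j)$ of a punctured neighborhood of $0$, with $\zeta_j$ supported in $\{r_{j+2}<|x|<r_j\}$ and $|\nabla\zeta_j|\lesssim1/r_j$. Set $h:=\sum\zeta_jh_j$ and $\chi:=\min(1,(3h-1)_+)$. Near $0$ we have $\nabla h=\sum\zeta_j\nabla h_j+(h_j-\un_E)\nabla\zeta_j$, and $|h-\un_E|\ge\frac13$ wherever $\chi\ne\un_E$. The value of (\ref{eq_chi}) at $r_j$ is therefore
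$$\lesssim\sum_{i\ge j-1}\frac{r_j^2}{r_i^2}\,\frac{\capa_{r_i}(E)}{V(r_j)}\lesssim\sum_{i\ge j-1}2^{(j-i)/2}\,\frac{\capa_{r_i}(E)}{V(r_i)},$$
because $\sigma\ge m\ge3$. This proves (\ref{eq_chi}).

Order the $E^i$ by decreasing order of volume, and let $\chi_i$ be the corresponding functions. Replacing $\chi_i$ with $\chi_i\prod_{j>i}(1-\chi_j)$ preserves (\ref{eq_chi}) and ensures that $\sum\chi_i\le1$. Let $u_i$ be the harmonic function on $M_R$ with boundary values $\chi_i$, i.e. $u_i-\chi_i\in W_R$ and $\E(u_i,\cdot)=0$ on $W_R$. By the maximum principle, $u_i\ge0$ and $\sum u_i\le1$.

We drop the index and work at the level of $E$. Lemma \ref{lem_pieces} (ii) on $P_{KR}$, with $K$ so large that $|P_R|\le\frac12|P_{KR}|$, shows that $H(\cdot,R)\lesssim D(\cdot,R)$ on $W_R$. Hence
\begin{equation}\label{eq_start}
N(u-\chi,R)\lesssim D(u-\chi,R)\lesssim D(\chi,R).
\end{equation}
The function $v:=\chi(1-u)=\chi(1-\chi)-\chi(u-\chi)$ thus satisfies $N(v,R)\lesssim\gamma(\chi,R)$, and it satisfies (\ref{eq_star}) since $|\{\chi\ne0\}_r|\lesssim V$. By (\ref{eq_chi}) and Proposition \ref{pro_mono}, $\sup_{r\le R}H(v,r)$ tends to $0$ with $R$. As $v=1-u$ on $E_r$ outside a set of volume $o(V)$, the result follows.
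\end{proof}

\begin{pro}\label{pro_suf}
If $u$ is a harmonic germ and $a<\limsup_{x\to0}u(x)$, then $\{u>a\}$ contains a detached set.
\end{pro}
\begin{proof}
We may assume $0\le a$ and $0\le u\le1$. Let $k\le l$ be the largest level for which $|\{u>a'\}_r|\lesssim V_k$ for some $a'<\limsup u$. Increasing $a$, we may suppose $a'=a$. Set $v:=(u-a)_+$ and $S:=\limsup v>0$. By Proposition \ref{pro_mono} (with $\chi=1$), $D(v,r)$ is summable, so the numbers
$$\ep_j:=D(v,r_j)+\int_{r_{j+1}}^{r_j}\tau\,\frac{dr}r$$
have a finite sum.

\underline{First step:} the distribution of $v$ varies slowly. For $\phi\in\cc_0^\infty((0,\infty))$, let $\mu_j(\phi):=V(r_j)^{-1}\int_{M_{r_j}}\phi(v)$. We claim that
\begin{equation}\label{eq_bv}
|\mu_{j+1}(\phi)-\mu_j(\phi)|\lesssim\|\phi\|_{\cc^2}\,\ep_j .
\end{equation}
Assume $\|\phi\|_{\cc^2}=1$, so that $|\phi'(v)|\le v$ and $|\phi(v)|\le v^2$. Testing the equation with $\Psi\phi'(v)$, where $\Psi=\frac12(r^2-|x|^2)_+$, we get
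$$\int_{M_r}A\nabla\phi(v)\cdot x=\int\Psi\phi''(v)A\nabla v\cdot\nabla v=O(VD(v,r)).$$
By (\ref{eq_A}), (\ref{eq_heavy}) and Lemma \ref{lem_mean}, $r\frac d{dr}\big(V^{-1}\int_{M_r}\Theta\phi(v)\big)$ is then $O(D+\tau)$. We integrate, and remove $\Theta$ by means of (\ref{eq_heavy}), to obtain (\ref{eq_bv}).

We deduce that
\begin{equation}\label{eq_lower}
|\{v>2S/3\}_r|\gtrsim V(r).
\end{equation}
Indeed, take $\phi\ge0$ supported in $(2S/3,2)$ and equal to $1$ on $[3S/4,1]$. The sequence $\mu_j(\phi)$ converges. If its limit were $0$, Lemma \ref{lem_dg} would give $|\{v>4S/5\}_r|\lesssim V_{k+1}$. This contradicts the choice of $k$ if $k<l$, and the definition of $S$ if $k=l$.

\underline{Second step:} choice of a threshold $a_j$ at each scale. A fixed threshold need not work, since the means of $v$ on the small pieces may cross it infinitely often. Number the pieces $P^1,\dots,P^{n_0}$ by increasing level. Let $v_{p,j}$ be the mean of $v$ on $P^p_{r_j}$ and $m_{p,j}:=|P^p_{r_j}|/V(r_j)$. By Lemma \ref{lem_pieces} (ii), for every $\eta>0$,
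\begin{equation}\label{eq_cheb}
|\{x\in P^p_{r_j}:|v(x)-v_{p,j}|\ge\eta\}|\lesssim\eta^{-2}\ep_jV(r_j).
\end{equation}
We let $j$ increase and maintain nested open intervals $\I^0\supset\dots\supset\I^{n_0}$ of fixed lengths, with $\I^0:=(S/3,2S/3)$. We write $t\I$ for the interval concentric with $\I$ and $t$ times as long. To {\it renew} $\I^p$ at time $j$ is to cut $\frac13\I^{p-1}$ into $n_0+1$ equal parts and to take as $3\I^p$ a part containing none of $v_{1,j},\dots,v_{n_0,j}$. At the initial time we renew $\I^1,\dots,\I^{n_0}$, in this order. At a later time $j$, if $v_{p,j}\in\I^p$ for some $p$, we take the least such $p$ and renew $\I^p,\dots,\I^{n_0}$. Otherwise we do nothing.

Let $a_j$ be the center of $\I^{n_0}$ after time $j$. At that moment $v_{p,j}\notin\I^p$ for all $p$, so that
\begin{equation}\label{eq_far}
|a_j-v_{p,j}|\ge2\eta_0\quad\mbox{for all }p,\qquad\mbox{where }\eta_0:=|\I^{n_0}|/4 .
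\end{equation}
Let $B_j$ be the symmetric difference of $\{v>a_{j-1}\}_{r_j}$ and $\{v>a_j\}_{r_j}$. We claim that
\begin{equation}\label{eq_B}
\sum_j|B_j|/V(r_j)<\infty .
\end{equation}
The set $B_j$ is empty unless a renewal takes place at time $j$, starting from some $p$. Then $a_{j-1}$ and $a_j$ lie in $\frac13\I^{p-1}$, and $\I^{p-1}$ contains no $v_{p',j}$ with $p'<p$. By (\ref{eq_cheb}) and the ordering of the pieces,
$$|B_j|/V(r_j)\lesssim\ep_j+\sum_{p'\ge p}m_{p',j}\lesssim\ep_j+m_{p,j}.$$
Let $\I$ be the interval $\I^p$ which is being discarded, and $i<j$ the time at which it was chosen. Take $\phi\ge0$ supported in $2\I$ and equal to $1$ on $\frac32\I$ (a translate of a fixed function). By (\ref{eq_cheb}), $\mu_i(\phi)\lesssim\ep_i$ and $\mu_j(\phi)\ge m_{p,j}-C\ep_j$. Hence $m_{p,j}\lesssim\ep_i+\dots+\ep_j$, by (\ref{eq_bv}). For a given $p$, these ranges $[i,j]$ overlap only at their endpoints, and (\ref{eq_B}) follows.

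\underline{Third step:} conclusion. Let
$$F:=\bigcup_j\ \{v>a_j\}\cap(M_{r_j}\setminus M_{r_{j+1}})\ \subset\ \{u>a\}.$$
By (\ref{eq_lower}), $|F_r|\gtrsim V$. In $M_{r_j}$, the sets $F$ and $\{v>a_j\}$ agree outside $\bigcup_{i>j}B_i$. By (\ref{eq_cheb}) and (\ref{eq_far}), the function $\min(1,(v-a_j)_+/\eta_0)$ equals $\un_{\{v>a_j\}}$ on $M_{r_j}$ outside a set of volume $O(\ep_jV(r_j))$. Using it in (\ref{eq_cap}), we get
$$\capa_{r_j}(F)\lesssim\ep_jV(r_j)+\sum_{i>j}|B_i|.$$
Since $V(r_j)$ decays geometrically, (\ref{eq_B}) shows that $F$ is detached.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}.]
By Lemma \ref{lem_vol} (ii), $\nu$ is at most the number of pieces. Fix an ultrafilter on $(0,1)$ converging to $0$, and let $\ell_i(u)$ be the limit of $u_{E^i_r}$ along it. For the functions $u_i$ of Proposition \ref{pro_nec}, the matrix $(\ell_j(u_i))$ is strictly diagonally dominant. The $\ell_i$ are therefore linearly independent.

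Clearly $\max\ell_i(u)\le\limsup u$. Suppose that $\max\ell_i(u)<a<\limsup u$, and let $F\subset\{u>a\}$ be detached. As $u$ is bounded and $\ell_i(u)<a$, the volume of $E^i_r\setminus F$ is not $o(|E^i_r|)$. If $|F_r|\lesssim|E^i_r|$, then $E^i\setminus F$ is detached, by (\ref{eq_bool}) and Lemma \ref{lem_vol}, and we replace $E^i$ with it. The other sets $E^i$ satisfy $|E^i_r|=o(|F_r|)$, so $F$ remains detached if we remove them from it. We have obtained $\nu+1$ disjoint detached sets. This contradiction proves (\ref{eq_limsup}).

Independent linear forms are determined up to order by their maximum. Another ultrafilter thus gives the same forms, and the functions $u_i$ show that the order is the same. Hence $u_{E^i_r}$ converges to $\ell_i(u)$. If all the $\ell_i(u)$ are $0$ or $1$, then $-o(1)\le u\le1+o(1)$ by (\ref{eq_limsup}), so that the mean of $|u-\ell_i(u)|$ on $E^i_r$ tends to $0$. Such germs span all the harmonic germs, and (i) follows.

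For (ii), represent a harmonic germ by some $u\in W_R$, and set for $g\in\K_R$
$$\langle g,u\rangle:=\E((1-\zeta)g,u),$$
where $\zeta$ equals $1$ near $0$ and is supported in a ball on which $u$ is harmonic. This depends neither on $\zeta$ nor on the representative. If $f\in L^2(M)$ vanishes near $0$ then $\langle g,G_Rf\rangle=\int gf$, so $g$ is determined by the form $\langle g,\cdot\rangle$. We show that these forms are exactly the nonnegative combinations of the $\ell_i$.

A nonnegative germ can be represented by a bounded $u\ge0$ in some $W_\rho$, $\rho<R$, which is harmonic on $M_{\rho/2}$. Let $t$ exceed the supremum of $g$ on $M_\rho\setminus M_{\rho/8}$. The function $\tilde g:=\min(g,t)$ is bounded, and superharmonic away from $0$. Cut-off functions at distance $r$ from $0$ have energy $O(r^{m-2})$. Hence $\tilde g$ has finite energy (by Caccioppoli's inequality for $t-\tilde g$) and is superharmonic across $0$. Consequently $\langle g,u\rangle=\E(\tilde g,u)\ge0$. By (\ref{eq_limsup}), we thus have $\langle g,u\rangle\ge0$ whenever all the $\ell_i(u)$ are positive, which forces $\langle g,\cdot\rangle=\sum c_i\ell_i$ with $c_i\ge0$.

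Conversely, let $g_r:=G_R(\un_{E^i_r}/|E^i_r|)\ge0$. For $f$ as above, $\int g_rf=(G_Rf)_{E^i_r}$ converges as $r\to0$. Outside every neighborhood of $0$, $g_r$ therefore converges weakly in $L^2$, and in $W^{1,2}$ by Caccioppoli's inequality. The limit $g$ belongs to $\K_R$, and $\langle g,u\rangle=\lim\E(g_r,u)=\ell_i(u)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_wiener}.]
By Theorem \ref{thm_main} and (\ref{eq_inhom}), all the solutions have a limit if and only if $\nu=1$. The integral converges if and only if $E$ and $M\setminus E$ are both detached, and then $\nu\ge2$. Conversely, if $E$ and $E'$ are disjoint and detached, we may assume $|E_r|\lesssim|E'_r|$ by Lemma \ref{lem_vol}, and then $M\setminus E$ is detached.
\end{proof}

\begin{cor}\label{cor_sub}
The number $\nu(M,x_0)$ is a bi-Lipschitz invariant of the germ, and the function $x\mapsto\nu(M,x)$ is subanalytic on $\mba$.
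\end{cor}
\begin{proof}
A bi-Lipschitz mapping changes volumes, energies and radii by bounded factors. Since the volume of a detached set is doubling (Lemma \ref{lem_vol}), its image is detached. Hence $\nu$ is locally constant on the strata of a locally bi-Lipschitz trivial subanalytic stratification of $\mba$ compatible with $M$, which exists by \cite{pa}.
\end{proof}

\begin{exa}
Let $1\le j<k$ be integers and let $M$ be the set of $(x,y,z)\in\R^2\times(0,1)$ such that $(x,y)$ lies in
$$\big((-3z,-z)\times(0,z)\big)\cup\big((-3z,3z)\times(0,z^k)\big)\cup\big((z,3z)\times(0,z^j)\big).$$
For $j=1$, this is a variant of \cite[Example 3.2]{neumann}. Let $E:=M\cap\{x>0\}$. Then $|E_r|\sim r^{j+2}$ and $|M_r\setminus E|\sim r^3$, while a function of $x/z$ shows that $\capa_r(E)\lesssim r^{k+2}$. Some solutions are thus discontinuous at $0$, although $M$ is connected at this point. For $j>1$, the set $E$ has density $0$: the parts of $M$ that are not thick have to be counted too.
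\end{exa}

\subsection{The modulus of continuity.} The next estimate is the counterpart of that of Maz'ya \cite{mazya} for the Dirichlet problem.

\begin{thm}\label{thm_mod}
Let $K\ge1$ and let $\lambda$ be a measurable function with values in $[0,1]$ such that, for small $r$ and all $h\in W^{1,2}(M_{Kr})$,
\begin{equation}\label{eq_lambda}
\lambda(r)\int_{M_r}|h-h_{M_r}|^2\le r^2\int_{M_{Kr}}|\nabla h|^2 .
\end{equation}
There is $c>0$ such that, for $R$ small, every harmonic function $u$ on $M_R$ satisfies for $r\le R$
$$\osc_{M_r}u\le2\exp\Big(-c\int_r^R\lambda(\rho)\frac{d\rho}\rho\Big)\osc_{M_R}u .$$
\end{thm}
In particular, if $\lambda_1(M_r)$ denotes the Neumann spectral gap of $M_r$, the solutions are continuous at the origin as soon as $\min(1,r^2\lambda_1(M_r))$ is not summable.

\begin{proof}
Call $\int_r^R\lambda\,d\rho/\rho$ the length of $[r,R]$. It suffices to show that the oscillation is halved over every sufficiently long interval. Assume $0\le u\le1$ and let $\eta:=1/(8l)$. We construct $a\in[0,1]$ and radii $R=R_0>\dots>R_l$, with $[R_k,R_{k-1}]$ of bounded length, such that $w_k:=(|u-a|-2k\eta)_+$ satisfies
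\begin{equation}\label{eq_ind}
|\{w_k>0\}_r|\lesssim V_{k+1}(r)\qquad\mbox{for }r\le R_k ,
\end{equation}
all the constants being independent of $u$ and $R$. For $k=l$, this means $|u-a|\le\frac14$ on $M_{R_l}$, as desired. For $k=0$, it holds whatever $a$ is.

Assume (\ref{eq_ind}) for $w:=w_{k-1}$, and work at level $k$. Caccioppoli's inequality gives $N(w,R_{k-1}/2)\lesssim1$, and so $\int_0^{R_{k-1}/2}D(w,r)\,dr/r\lesssim1$ by Proposition \ref{pro_mono}. (For $k=1$, $D(w,r)=D(u,r)$ does not depend on $a$.) Given $\ep'>0$, we can thus find $\rho\le R_{k-1}/(2K)$, with $[\rho,R_{k-1}]$ of length $O(1/\ep')$, such that $D(w,K\rho)<\ep'\lambda(\rho)$. By (\ref{eq_lambda}), $H(w,\rho)\lesssim\ep'$: for $k=1$ we choose $a:=u_{M_\rho}$, and for $k>1$ the function $w$ vanishes on half of $M_\rho$. Caccioppoli's inequality and Proposition \ref{pro_mono} now give
$$H(w,r)\lesssim\ep'+\int_0^R\tau(t)\frac{dt}t\qquad\mbox{for all }r\le\rho/2 .$$
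If $\ep'$ and $R$ are small enough, Lemma \ref{lem_dg} applies to $(w-\eta)_+$ at all these radii, and yields (\ref{eq_ind}) with $R_k:=\rho/4$.
\end{proof}

\section{The case of complex analytic sets}
Let $X$ be a complex analytic set of pure dimension $d\ge2$ near the origin of a Hermitian vector space. Let $M$ be the complement in $X$ of a nowhere dense analytic subset containing the singular locus and $0$, intersected with a small ball. Thus $m=2d$ and $V_1=r^m$. We denote by $\kappa$ the number of irreducible components of the exceptional divisor of the normalized blow-up of $0$ in $X$. It is the number of Rees valuations of the maximal ideal, and is at least the number of components of the tangent cone.

Since $\delta M$ has real codimension at least $2$ near $0$, the elements of $W_r$ are limits of functions of $\cc_0^\infty(M)$ \cite[Theorem 4.1]{lprime}. By Caccioppoli's inequality, bounded classical solutions on $M$ are therefore harmonic in the sense of section \ref{sect_harm}. As $M$ is a minimal submanifold, the Sobolev inequality of \cite{ms} holds on $W_r$ with the Euclidean exponent, and Moser's iteration gives for harmonic functions
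\begin{equation}\label{eq_moser}
\sup_{M_r}u^2\lesssim r^{-m}\int_{M_{2r}}u^2 .
\end{equation}

\begin{thm}\label{thm_complex}
The number $\nu$ is the number of irreducible components of the germ of $X$. If this germ is irreducible, there are $c,C>0$ such that:
\begin{enumerate}[(i)]
\item Every weak solution with bounded right-hand side satisfies $\osc_{M_r}u\lesssim L^{-c}$. If $\kappa=1$, it satisfies $\osc_{M_r}u\lesssim r^c$.
\item If $\kappa\ge2$, some harmonic germ satisfies $\osc_{M_r}u\gtrsim L^{-C}$.
\item If $A=\mathrm{Id}$, the cone $\K_R$ is generated by a function $|x|^{2-2d}(1+O(|x|^c))$.
\end{enumerate}
\end{thm}

We will use projections onto $\C^d$. Call a complex linear mapping $q=(z,w)$ to $\C^{d-1}\times\C$ admissible if its kernel meets the tangent cone of $X$ only at $0$. Then $|q(x)|\sim|x|$ on $X$ near $0$, and $q_{|X}$ is a finite branched covering. Choose a reduced germ $p$, with $p(0)=0$, such that the part of $X$ over $\{p\ne0\}$ is contained in $M$ and unbranched. After a linear change of coordinates in $\C^d$, we may assume that $p$ is a Weierstrass polynomial in $w$ whose roots satisfy $|w|\le|z|/2$. Let $p_0$ be its initial form.

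Let $G$ be a Lipschitz domain which is relatively compact in $\{p_0\ne0\}$. For $r$ small, $rG$ is at distance $\gtrsim r$ from $\{p=0\}$, so the local inverses of $q$ have bounded derivatives on it, by Cauchy's estimates. As $G$ has finitely many coverings of given degree, we see that:
\begin{equation}\label{eq_G}
\begin{array}{c}\mbox{each component of $q^{-1}(rG)$ has volume $\sim r^m$}\\ \mbox{and Poincar\'e constant $O(r^2)$.}\end{array}
\end{equation}
The next lemma counts the thick parts of $X$ (compare \cite{bnp} for normal surfaces). Let $\Omega$ be the set of $\zeta\in\C^d$ in a small ball such that $|p_0(\zeta)|>|\zeta|^{\deg p_0+1/2}$. The function $p$ does not vanish on it.

\begin{lem}\label{lem_thick}
The set $q^{-1}(\Omega)$ has exactly $\kappa$ components $T^1,\dots,T^\kappa$. If $G$ is large enough, $T^i\cap q^{-1}(rG)$ is connected for $r$ small.
\end{lem}
\begin{proof}
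The set $\Omega$ is a bundle of punctured discs over $U:=\{p_0\ne0\}\subset\mathbb P^{d-1}$, and $\Omega\cup U$ is a neighborhood of $U$ in the blow-up of $\C^d$. Since $q$ is admissible, it induces a finite mapping from the normalized blow-up of $X$ to this blow-up, which is unbranched over $\Omega$. By normality, near a point of $U$ it is a disjoint union of mappings $(y,t)\mapsto(y,t^e)$. The part of the exceptional divisor lying over $U$ is thus smooth, and $q^{-1}(\Omega)$ is a bundle of punctured discs over it. This part is Zariski open and dense in the divisor, so it has $\kappa$ components.

The inclusion of $\Omega$ in $\{p_0\ne0\}\subset\C^d$ is a homotopy equivalence. If $G$ contains loops generating the fundamental group of the latter set, then $rG\subset\Omega$ for $r$ small and $\pi_1(rG)\to\pi_1(\Omega)$ is onto. The second assertion follows.
\end{proof}

\begin{pro}\label{pro_log}
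Let $X$ be irreducible at $0$. Then (\ref{eq_lambda}) holds for some $K$ and $c>0$ with $\lambda=c/L$, and with $\lambda=c$ if $\kappa=1$.
\end{pro}
\begin{proof}
We may assume $h$ smooth. Let $\Lambda:=1$ if $\kappa=1$ and $\Lambda:=L$ otherwise, and set $\mathcal R:=\Lambda r^2\int_{M_{Kr}}|\nabla h|^2$, with $K$ large. Let $O:=\{|z|<1,\ 1<|w|<2\}$, to which (\ref{eq_G}) applies. We first show that there is a constant $c_q$ such that
\begin{equation}\label{eq_outer}
\int_{q^{-1}(rO)}|h-c_q|^2\lesssim\mathcal R .
\end{equation}
If $\kappa=1$, this follows from Lemma \ref{lem_thick} and (\ref{eq_G}), for some $G\supset O$. Otherwise, we compare the components of $q^{-1}(rO)$ along the curves $X_z:=M\cap q^{-1}(\{z\}\times\{|w|<4r\})$. Let $\mathcal D(z)$ be the integral of $|\nabla h|^2$ on $X_z$. By conformal invariance, it bounds the Dirichlet integral of $h_{|X_z}$ computed in the coordinate $w$. By the coarea formula, $\int_{|z|<r}\mathcal D(z)\lesssim\int_{M_{Kr}}|\nabla h|^2$.

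Let $p_1(z)$ be the discriminant of $p$. If $|z|<r$ and $p_1(z)\ne0$, the covering $q$ is connected over $\{z\}\times\{|w|<2r\}$ minus the roots. Let us recall this classical argument of Zariski. By irreducibility, $q$ is connected over $\Pi:=\{|z|<r,\ |w|<2r,\ p\ne0\}$. Every loop of $\Pi$ can be pushed into $\{p_1\ne0\}$, over which $\Pi$ is a fibre bundle with the section $w=3r/2$. The loops of this section are contractible in $\Pi$, so $\pi_1(\Pi)$ is generated by the loops of any fibre.

Take a closed ball $Z\subset\{|z|<1\}$ on which the initial form of $p_1$ does not vanish. For $z\in rZ$, the roots are at mutual distances at least $3r^{C}$, for some $C$. Remove from $\{|w|\le2r\}$ the discs of radius $r^C$ around them. The rest is covered by $O(L)$ discs $B$, whose radius is one tenth of the distance from their center to the roots, and such that the discs $5B$ have bounded overlap. The lifts of these discs to $X_z$ form a connected graph with $O(L)$ vertices. If two lifts meet, the square of the difference of the means of $h$ on them (in the coordinate $w$) is bounded by a multiple of the Dirichlet integral on the corresponding lift of $5B$. By the Cauchy--Schwarz inequality along a simple path, any two of these means differ by $O((L\mathcal D(z))^{1/2})$.

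The discs that meet $\{r<|w|<2r\}$ have radius $\sim r$. Hence, over this annulus, the squared $L^2$ distance from $h_{|X_z}$ to some constant is $O(Lr^2\mathcal D(z))$. If $O',O''$ are components of $q^{-1}(rO)$, we get
$$r^2|h_{O'}-h_{O''}|^2\lesssim Lr^2\mathcal D(z)+\int_{O'\cap X_z}|h-h_{O'}|^2+\int_{O''\cap X_z}|h-h_{O''}|^2 .$$
Integrating over $z\in rZ$ and using (\ref{eq_G}), we obtain (\ref{eq_outer}).

We now multiply $h-c_q$ by a cut-off function of $w$ between the radii $r$ and $2r$, and apply the one-dimensional Friedrichs inequality on the lifts of the segments on which $z$ and $\operatorname{Im}w$ are constant. Almost all of these segments miss the roots. Integrating with respect to $\operatorname{Im}w$ and $z$, and using (\ref{eq_outer}), we find, after multiplying $r$ and $K$ by constants,
\begin{equation}\label{eq_jac}
\int_{M_r}|h-c_q|^2\,\jac q_{|M}\lesssim\mathcal R .
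\end{equation}

It remains to remove the weight. Fix an admissible $q_0$. Its Jacobian is $\gtrsim1$ on $q_0^{-1}(\ep rO)$, which for $\ep$ small is a subset of $M_r$ of volume $\sim r^m$. The same is true on this set for all $q$ in a small neighborhood of $q_0$, made of admissible mappings. Every complex $d$-plane is mapped isomorphically by one of them. By compactness of the Grassmannian, finitely many of them satisfy $\sum_i\jac q_{i|M}\gtrsim1$. Restricting (\ref{eq_jac}) to $q_0^{-1}(\ep rO)$ gives $r^m|c_{q_i}-c_{q_j}|^2\lesssim\mathcal R$. Adding up the inequalities (\ref{eq_jac}) then yields the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_complex}.]
By Proposition \ref{pro_log}, Theorem \ref{thm_mod} and (\ref{eq_inhom}), we have $\osc_{M_r}u\lesssim(L(R)/L(r))^c+R^\delta$, and $\osc_{M_r}u\lesssim(r/R)^c+R^\delta$ if $\kappa=1$. Taking $L(R)=L(r)^{1/2}$, resp. $R=r^{1/2}$, we get (i). In general, $M$ is near $0$ the disjoint union of its intersections with the irreducible components of $X$, so the value of $\nu$ follows from (i) and Theorem \ref{thm_main}.

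\underline{Proof of (ii).} We work at level $1$. Let $\Sigma$ be the zero set of $p_0\circ q$ in the tangent cone of $X$. It is a cone of real dimension $m-2$, so $\Sigma\cap\bou(0,2r)$ is covered by $O(\ep^{2-m})$ balls of radius $\ep r$, and
\begin{equation}\label{eq_tube}
|\{x\in M_r:d(x,\Sigma)<\ep r\}|\lesssim\ep^2r^m .
\end{equation}
Outside the $T^i$, the ratio $d(x,\Sigma)/|x|$ tends to $0$ with $x$. By \L ojasiewicz's inequality, it is at most $|x|^{3\eta}$ for some $\eta>0$. Let $\psi$ be a Lipschitz function with values in $[0,1]$, equal to $1$ on $[0,\eta]$ and to $0$ on $[2\eta,\infty)$, and set
$$\chi_i(x):=\un_{T^i}(x)\,\psi\Big(\frac{\log(|x|/d(x,\Sigma))}{L(|x|)}\Big).$$
Then $|\nabla\chi_i|\lesssim1/(d(x,\Sigma)L(|x|))$. Summing (\ref{eq_tube}) over $O(L)$ dyadic values of $\ep$ on each dyadic annulus, we get
\begin{equation}\label{eq_gamma}
\gamma(\chi_i,r)\lesssim1/L,\qquad|\{\chi_i=1\}_r|\sim r^m,\qquad\Big|M_r\setminus\bigcup_i\{\chi_i=1\}\Big|=o(r^m).
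\end{equation}
Given $\ep'>0$, if $G$ is large and $r$ is small then $M_r\setminus q^{-1}(rG)$ lies within distance $\ep'r$ of $\Sigma$, by definition of the tangent cone. By (\ref{eq_G}), (\ref{eq_tube}) and Lemma \ref{lem_thick}, there is thus $K'$, depending on $\ep'$, such that for small $r$ and every bounded $u\in W^{1,2}(M_{K'r})$ we can find numbers $c_i'$, between the bounds of $u$, satisfying
\begin{equation}\label{eq_bulk}
r^{-m}\sum_i\int_{T^i_r}|u-c_i'|^2\lesssim\ep'(\osc_{M_{K'r}}u)^2+K'D(u,K'r).
\end{equation}

We are going to choose successively constants $B\ge1$, then $\ep$ and $\delta$, then $\ep'$, and finally an upper bound for $R$. Given a harmonic function $u$, say that $(R,t)$ is {\it good} if there are $c_1,\dots,c_\kappa$ with $\max c_i-\min c_i=t>0$ such that for all $i$
$$|u-c_i|\le Bt\ \mbox{ on }M_R\qquad\mbox{and}\qquad N(\chi_i|u-c_i|,R)\le\ep t^2 .$$
If $u$ has boundary values $\chi_1$ on $M_R$, then $(R,1)$ is good, with $(c_i)=(1,0,\dots,0)$, by (\ref{eq_start}) and (\ref{eq_gamma}). We fix this function $u$.

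Let $(R,t)$ be any good pair, and apply Proposition \ref{pro_mono} to $w=|u-c_i|/(Bt)$ and $\chi_i$. The integral of $dr/(rL)$ on $[R^{1+\delta},R]$ is at most $\delta$. On this interval we thus have
$$H(\chi_i|u-c_i|,r)\lesssim(\ep+B^2\delta+o(1))\,t^2,$$
where $o(1)$ refers to $R\to0$. We choose $\ep$ and $\delta$ so that the mean of $|u-c_i|$ on $\{\chi_i=1\}_r$ is at most $t/8$. In particular,
\begin{equation}\label{eq_osc}
\osc_{M_r}u\ge t/2\qquad\mbox{for }R^{1+\delta}\le r\le R .
\end{equation}
Caccioppoli's inequality and Proposition \ref{pro_mono} (with $\chi=1$) also give $\int_0^{R/2}D(u,r)\,dr/r\lesssim B^2t^2$. Hence there is $R'\in[R^{1+\delta},R^{1+\delta/2}]$ with $D(u,2K'R')=o(1)t^2$. Apply (\ref{eq_bulk}) with $r=2R'$: its right-hand side is $O(\ep'B^2t^2)$. For $\ep'$ small, we deduce $|c_i'-c_i|\le t/4$, so that $t':=\max c_i'-\min c_i'$ lies in $[t/2,2t]$. We also deduce, using (\ref{eq_gamma}), that $N(\chi_i|u-c_i'|,R')\le\ep t'^2$, and that $H(u-c_i',2R')\lesssim t'^2$ with a constant which does not depend on $B$. By (\ref{eq_moser}), $|u-c_i'|\le B_0t'$ on $M_{R'}$, with $B_0$ independent of $B$. If we have taken $B\ge B_0$, the pair $(R',t')$ is good.

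We obtain in this way good pairs $(R_j,t_j)$ with $t_j\ge2^{-j}$ and $L(R_j)\ge(1+\delta/2)^jL(R_0)$. For $R_{j+1}\le r\le R_j$, (\ref{eq_osc}) gives $\osc_{M_r}u\ge2^{-j-1}\gtrsim L(r)^{-C}$.

\underline{Proof of (iii).} Since $\nu=1$, it is enough to find one element of $\K_R$ of the stated form. Let $x^\perp$ be the component of $x$ normal to $M$. By curve selection and \L ojasiewicz's inequality, $|x^\perp|\lesssim|x|^{1+c}$ for some $c\in(0,1)$. As $M$ is minimal,
$$\Delta|x|^a=a|x|^{a-2}\big(m+a-2-(a-2)|x^\perp|^2/|x|^2\big).$$
Hence $\Gamma:=|x|^{2-m}-R^{2-m}$ is superharmonic and $\Gamma-|x|^{2-m+c}$ is subharmonic on $M_R$ away from $0$. The harmonic function on $M_R\setminus M_\rho$ which equals $\Gamma$ on both spheres is nonnegative and lies between these two functions. Along a sequence $\rho\to0$, it converges to the desired element of $\K_R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_complex}.]
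In affine coordinates centered at $x_0$, the metric satisfies (\ref{eq_A}). Eigenfunctions are bounded, by the Sobolev embedding, so Theorem \ref{thm_complex} (i) applies to them, as it does to bounded harmonic functions. The same embedding shows that the heat semigroup maps $L^2$ to $L^\infty$ and has finite trace. The eigenfunction expansion of the heat kernel therefore converges uniformly for $t\ge t_0>0$.
\end{proof}

\begin{exa}
The surface $A_k=\{xy=z^{k+1}\}\subset\C^3$ is normal, and for $k\ge2$ its tangent cone is the union of two planes, so that $\kappa\ge2$. Its bounded harmonic functions extend continuously to $0$, as was expected in \cite{mosca2} from a computation of the conductance of the neck, and its Green function is asymptotic to a multiple of $|x|^{-2}$. Some bounded harmonic functions are nevertheless not H\"older continuous at $0$. In particular, the scale-invariant Harnack inequality fails on this surface.
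\end{exa}

\begin{rem}
\begin{enumerate}
\item If the exponents $\sigma$ of the levels are pairwise distinct, only finitely many subanalytic sets need to be tested in Corollary \ref{cor_wiener}, namely the unions of pieces. Indeed, let $E$ be detached with $|E_r|\sim V_k$. By the proof of Lemma \ref{lem_vol}, $E$ differs in $M_r$ from a union of pieces by a set of volume $O(\capa_r(E)+V_{k+1})$, and $V_{k+1}/V_k$ is summable.
\item Theorem \ref{thm_main} shows that continuity does not depend on $A$, as long as (\ref{eq_A}) holds. Our proof does not cover coefficients that are merely bounded and elliptic. We also leave open whether the spectral condition following Theorem \ref{thm_mod} is necessary for continuity.
\end{enumerate}
\end{rem}

\begin{thebibliography}{99}
\bibitem{bm} E. Bierstone, P. Milman, Semianalytic and subanalytic sets, Publ. Math. IH\'ES 67 (1988), 5--42.
\bibitem{bminv} E. Bierstone, P. Milman, Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant, Invent. Math. 128 (1997), 207--302.
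\bibitem{bp} E. Bierstone, A. Parusi\'nski, Global smoothing of a subanalytic set, Duke Math. J. 167 (2018); arXiv:1705.06331.
\bibitem{bnp} L. Birbrair, W. Neumann, A. Pichon, The thick-thin decomposition and the bilipschitz classification of normal surface singularities, Acta Math. 212 (2014), 199--256.
\bibitem{bobkov} S. Bobkov, Isoperimetric and analytic inequalities for log-concave probability measures, Ann. Probab. 27 (1999), 1903--1921.
\bibitem{cm} R. Cluckers, D. Miller, Stability under integration of sums of products of real globally subanalytic functions and their logarithms, Duke Math. J. 156 (2011), 311--348.
\bibitem{dm} L. van den Dries, C. Miller, On the real exponential field with restricted analytic functions, Israel J. Math. 85 (1994), 19--56.
\bibitem{kaiser} T. Kaiser, Dirichlet regularity of subanalytic domains, Trans. Amer. Math. Soc. 360 (2008), 6573--6594.
\bibitem{kls} R. Kannan, L. Lov\'asz, M. Simonovits, Isoperimetric problems for convex bodies and a localization lemma, Discrete Comput. Geom. 13 (1995), 541--559.
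\bibitem{litian} P. Li, G. Tian, On the heat kernel of the Bergmann metric on algebraic varieties, J. Amer. Math. Soc. 8 (1995), 857--877.
\bibitem{mazya} V. Maz'ya, On the continuity at a boundary point of solutions of quasilinear elliptic equations, Vestnik Leningrad. Univ. 25 (1970), 42--55.
\bibitem{ms} J. Michael, L. Simon, Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$, Comm. Pure Appl. Math. 26 (1973), 361--379.
\bibitem{mosca1} F. Mosca, Harmonic functions near isolated subanalytic singularities: generalized horns and regular blow-up, arXiv:2611.31091.
\bibitem{mosca2} F. Mosca, Green profiles and positive harmonic functions near isolated subanalytic singularities, arXiv:2611.37810.
\bibitem{pa} A. Parusi\'nski, Lipschitz stratification of subanalytic sets, Ann. Sci. \'Ecole Norm. Sup. 27 (1994), 661--696.
\bibitem{sonin} I. Sonin, The decomposition-separation theorem for finite nonhomogeneous Markov chains and related problems, IMS Collections 4 (2008), 1--15.
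\bibitem{poinc} A. Valette, G. Valette, Poincar\'e inequality on subanalytic sets, arXiv:2010.11529.
\bibitem{trace} A. Valette, G. Valette, Trace operators on bounded subanalytic manifolds, arXiv:2101.10701.
\bibitem{lprime} G. Valette, On Sobolev spaces of bounded subanalytic manifolds, arXiv:2111.12338.
\bibitem{neumann} G. Valette, Density of Neumann regular smooth functions in Sobolev spaces of subanalytic manifolds, arXiv:2602.12007.
\bibitem{wiener} N. Wiener, The Dirichlet problem, J. Math. Phys. 3 (1924), 127--146.
\end{thebibliography}
\end{document}
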